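\documentclass[a4paper,10pt]{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\operatorname{ind}}

\title{The Hausdorff dimension of the set of collision orbits\\ in the $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $n$-body problem, the initial conditions which lead to a collision form a set of measure zero. This answers a question of Littlewood, but it does not tell how large the set is. When the colliding clusters approach non-degenerate central configurations, the dimension can be read from the linearized equations. In general, central configurations may be degenerate, and they are not even known to be isolated.

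We determine the dimension for any number of bodies in $\R^d$, all positive masses and all potentials $r^{-\alpha}$ with $0<\alpha<2$. The initial conditions for which $n$ bodies merge into $p$ clusters form a countably rectifiable set of Hausdorff codimension exactly $d(n-p)-1$. The same holds on every energy level and, for partial collisions in the plane and in space, on every integral manifold with non-zero angular momentum. The proof combines the center-stable manifold theorem with the {\L}ojasiewicz inequality. It makes no assumption on central configurations.
\end{abstract}

\section{Introduction}

We consider $n\geq2$ point masses $m_1,\dots,m_n>0$ with positions $q_i\in\R^d$, $d\geq1$, moving according to
\begin{equation}\label{eq:newton}
m_i\ddot q_i=\frac{\partial U}{\partial q_i}(q),\qquad
U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|^{\alpha}},\qquad 0<\alpha<2 .
\end{equation}
Newtonian gravitation is the case $\alpha=1$. We fix the center of mass and work in the space
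\[
\cX=\Big\{q\in(\R^d)^n:\ \sum_i m_iq_i=0\Big\}
\]
with the mass inner product $\langle q,q'\rangle=\sum_i m_i\,q_i\cdot q_i'$. Norms, gradients and Hessians on $\cX$ and its subspaces always refer to this product. Let $\Delta\subset\cX$ be the set where two positions coincide. The phase space is
\[
\Omega=(\cX\setminus\Delta)\times\cX,\qquad D:=\dim\Omega=2d(n-1).
\]

The energy $H(q,v)=\frac12|v|^2-U(q)$ has no critical points, so its levels $\Omega_h=\{H=h\}$ are hypersurfaces. For $d\in\{2,3\}$ the angular momentum is $L(q,v)=q\wedge v:=\sum_i m_i\,q_i\times v_i$, which is a scalar when $d=2$. By the \emph{integral manifold} $\Omega_{h,\ell}$ we mean the set of points of $\{H=h,\ L=\ell\}$ at which the map $(H,L)$ is a submersion. We will see that for $\ell\neq0$ no collision orbit is lost by this convention.

\begin{definition}
A solution of \eqref{eq:newton} \emph{ends in a collision} if it tends to a point $q^*\in\Delta$ at some finite time $T>0$. The \emph{pattern} of the collision is the partition $P$ of $\{1,\dots,n\}$ into \emph{clusters}, where $i$ and $j$ are in the same cluster if and only if $q^*_i=q^*_j$. We denote by $\mathcal C_P\subset\Omega$ the set of initial conditions whose solutions end in a collision with pattern $P$.
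\end{definition}

Thus total, partial and simultaneous collisions are all included. The number of clusters, with single bodies counted as clusters, is denoted by $p$. We always have $p<n$.

Littlewood \cite[Problem 13]{Littlewood} asked whether all collisions are improbable. Saari proved that in the Newtonian problem the collision set has measure zero \cite{Saari71,Saari73} and is of first category \cite{Saari75}. Urenko \cite{Urenko} studied the question at fixed angular momentum. Fleischer and Knauf \cite{FK} proved improbability on every energy level for a wide class of potentials, and recently Duignan and Quaschner \cite{DQ} gave a simpler proof of improbability for homogeneous pair potentials of either sign. These proofs estimate phase volume, and they give no bound for the dimension.

For non-interacting particles, the initial conditions which hit a given subspace of codimension $N$ in the configuration space form a set of codimension $N-1$. The main goal of this paper is to show that attraction does not change this count, whatever the central configurations of the clusters look like.

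\begin{theorem}\label{thm:main}
Let $P$ be a partition of $\{1,\dots,n\}$ into $p<n$ clusters and let $1\le k<\infty$. Let $\cN$ be one of the following manifolds:
\begin{enumerate}[(a)]
\item the phase space $\Omega$;
\item an energy level $\Omega_h$, $h\in\R$;
\item an integral manifold $\Omega_{h,\ell}$, where $d\in\{2,3\}$, $p\geq2$, $h\in\R$ and $\ell\neq0$.
\end{enumerate}
Then $\mathcal C_P\cap\cN$ is contained in a countable union of $C^k$ submanifolds of $\cN$ of codimension at least $d(n-p)-1$, and it contains a non-empty $C^k$ submanifold of $\cN$ of codimension $d(n-p)-1$. In particular,
\[
\dim_{\mathrm H}(\mathcal C_P\cap\cN)=\dim\cN-d(n-p)+1,
\]
and the Hausdorff measure of $\mathcal C_P\cap\cN$ in this dimension is positive and $\sigma$-finite.
\end{theorem}

For instance, in $\R^3$ a binary collision has codimension $2$. A triple collision has codimension $5$, and so do two simultaneous binary collisions.

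Theorem~\ref{thm:main} follows from a more precise statement, which takes the limiting shapes into account. The normalized configuration of each cluster $G$ with $\#G\ge2$ converges to a central configuration. This is a critical point of the potential of $G$ restricted to the unit sphere of the mass norm. We call the sum of the Morse indices of these critical points the \emph{index} of the collision. We call the collision \emph{locally minimal} if each of them is a local minimum, possibly degenerate or non-isolated.

\begin{theorem}\label{thm:index}
Let $P$, $k$ and $\cN$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item The points of $\mathcal C_P\cap\cN$ whose collision has index at least $j$ lie in a countable union of $C^k$ submanifolds of $\cN$ of codimension at least $d(n-p)-1+j$.
\item The set of points of $\mathcal C_P\cap\cN$ whose collision is locally minimal is non-empty, and it is equal to a countable union of $C^k$ submanifolds of $\cN$ of codimension $d(n-p)-1$.
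\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[(i)]
\item The set of all initial conditions which lead to a collision has Hausdorff codimension $d-1$ in $\Omega$. If $n\geq3$, those which lead to a collision other than a single binary one form a set of codimension $2d-1$.
\item If $\psi:\R^m\to\cX\times\cX$ is of class $C^1$ and $m\le d-2$, then almost every translate of $\psi(\R^m)$ contains no initial condition leading to a collision.
\item If $d\geq3$, the initial conditions which lead to no collision, either in the future or in the past, form a path-connected set.
\end{enumerate}
\end{corollary}

The idea of finding the dimension from the characteristic exponents at a central configuration is classical. It goes back to Siegel \cite{Siegel} for triple collisions. It was developed by Saari and Hulkower \cite{SH} for total collisions, and by Saari \cite{Saari84} and ElBialy \cite{E} for partial and simultaneous ones. These are the closest earlier works. They describe collision orbits by invariant manifolds, and at non-degenerate central configurations our count is theirs. However, degenerate central configurations exist \cite{Palmore}. Even the recent theorem of Liu and Liu \cite{LL} gives only finiteness, in the plane and for generic masses. To our knowledge, Theorem~\ref{thm:main} has not been established for arbitrary $n$ and arbitrary masses.

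Degeneracy causes two difficulties. The first concerns the upper bound. A local invariant manifold captures only those orbits which remain near one equilibrium, so one must know that the shapes converge. This is the problem of infinite spin. The arguments given for it in \cite{SH,E} contain a gap, see the appendix of \cite{MM}. For isolated planar central configurations, convergence was proved by Moeckel and Montgomery \cite{MM} for total collisions and by Gierzkiewicz, Schaefer and Zgliczy\'nski \cite{GSZ} for partial ones. Wang and Yu \cite{WY} have now proved it for $\alpha=1$ in all dimensions without the isolation assumption. We need it for all $\alpha<2$, so we include a proof along their lines and claim no novelty for this step. The second difficulty concerns the lower bound. At a degenerate central configuration the stable manifold is too small, while the orbits on the larger center-stable manifold need not collide. We show that near a local minimum all of them do.

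Let us outline the argument. As in \cite{GSZ}, the interaction between different clusters is treated as a perturbation which decays exponentially in the regularized time. We rescale all clusters by the same power of the time left to the collision, and obtain a system of the form
\begin{equation}\label{eq:intro}
\xi''-\gamma\xi'=\nabla W(\xi)+O(|u|),\qquad \gamma>0 .
\end{equation}
Here $\xi$ is the rescaled configuration of the clusters, $W$ is analytic, and $u$ is a pair of exponentially decaying variables. Together with the centers of the clusters, these variables form an autonomous analytic system, and every collision orbit converges to one of its equilibria. This is done in Section~\ref{sec:reg}.

Because of the sign of the friction in \eqref{eq:intro}, each eigenvalue of the Hessian of $W$ produces at least one unstable direction. In Section~\ref{sec:cs} we use this to compute the dimension of the center-stable manifolds, and we show that they are immersed in the phase space transversally to the levels of the first integrals. Near a local minimum of $W$, the flow on the center-stable manifold is a perturbed first-order gradient-like flow, and the {\L}ojasiewicz inequality prevents its orbits from leaving. The main results are deduced in Section~\ref{sec:dim}. Appendix~\ref{app:asympt} contains the asymptotic bounds for a colliding cluster, and Appendix~\ref{app:classical} states the two classical theorems that we use.

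We treat only attractive forces, whereas \cite{FK,DQ} also allow repulsion. We say nothing about non-collision singularities, and in particular we do not solve Simon's problem \cite{Simon} on their improbability.

\section{Equations near a collision and their regularization}\label{sec:reg}

Throughout the paper a pattern $P$ with $p<n$ clusters is fixed, and $N=d(n-p)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Equations of motion of the clusters}

Let
\[
X=\Big\{x\in\cX:\ \sum_{i\in G}m_ix_i=0\ \text{ for every } G\in P\Big\},
\]
and let $Y$ be its orthogonal complement in $\cX$. The space $Y$ consists of the configurations which are constant on each cluster. We have $\dim X=N$, and $X$ is the orthogonal sum of the spaces $X_G$ of centered configurations of the clusters with $\#G\geq2$. Let $X^*\subset X$ and $X_G^*\subset X_G$ be the open sets where the bodies of each cluster are distinct. Let $Y^*\subset Y$ be the open set where different clusters have different positions. If $p=1$, then $Y=Y^*=\{0\}$.

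For $q=x+y$ with $x\in X$, $y\in Y$, we write
\[
U(q)=U_P(x)+V(x,y),\qquad U_P(x)=\sum_{G\in P}U_G(x_G).
\]
Here $U_G$ is the sum of the terms of $U$ with both indices in $G$, and $V$ is the sum of the terms with indices in different clusters. The function $V$ is analytic in a neighborhood of $\{0\}\times Y^*$.

Consider a solution which ends at time $T$ in a collision with pattern $P$. From now on $t>0$ is the \emph{time left to the collision}, a dot denotes $d/dt$, and $q(T-t)=x(t)+y(t)$. Since \eqref{eq:newton} is reversible,
\begin{equation}\label{eq:xy}
\ddot x=\nabla U_P(x)+\nabla_xV(x,y),\qquad \ddot y=\nabla_yV(x,y).
\end{equation}
As $t\to0$ we have $x\to0$, and $y$ tends to a point of $Y^*$. Hence both gradients of $V$ are bounded, and $w:=\dot y$ has a limit.

\subsection{McGehee-type regularization}

We use a version of McGehee's blow-up \cite{McGehee} in which the size of a cluster is replaced by a power of $t$. Put
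\[
\beta=\frac{2}{2+\alpha}\in\Big(\frac12,1\Big),\qquad \gamma=2\beta-1>0,
\]
so that $\alpha\beta=2-2\beta$. Introduce the variables
\begin{equation}\label{eq:scaling}
\tau=-\ln t,\qquad \xi=t^{-\beta}x,\qquad \eta=\xi',\qquad u=(u_1,u_2)=(t^{1-\beta},t^{\gamma}),
\end{equation}
where a prime denotes $d/d\tau$. Then
\[
\dot x=t^{\beta-1}(\beta\xi-\eta),\qquad
\ddot x=t^{\beta-2}\big(\eta'-\gamma\eta-\beta(1-\beta)\xi\big),\qquad
\nabla U_P(x)=t^{\beta-2}\nabla U_P(\xi).
\]
Moreover, $t^\beta=u_1u_2$, $t=u_1^2u_2$ and $t^{2-\beta}=u_1^3u_2$. With
\[
W(\xi)=U_P(\xi)+\tfrac12\beta(1-\beta)|\xi|^2,\qquad \xi\in X^*,
\]
equations \eqref{eq:xy} become
\begin{equation}\label{eq:sys}
\begin{aligned}
\xi'&=\eta, & \eta'&=\gamma\eta+\nabla W(\xi)+u_1^3u_2\,\nabla_xV(u_1u_2\xi,y),\\
y'&=-u_1^2u_2\,w, & w'&=-u_1^2u_2\,\nabla_yV(u_1u_2\xi,y),\\
u_1'&=-(1-\beta)u_1, & u_2'&=-\gamma u_2 .
\end{aligned}
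\end{equation}
We regard $u_1,u_2$ as independent variables. Then \eqref{eq:sys} is an autonomous analytic system in dimension $D+2$, also when $\alpha$ is irrational. Observe that
\begin{equation}\label{eq:udecay}
(|u|^2)'\le -c|u|^2 .
\end{equation}

The curve $\Gamma=\{(t^{1-\beta},t^\gamma):t>0\}$ is invariant for the last two equations. On the set $\{u\in\Gamma\}$ we use $t$ as a coordinate, and we return to the phase space by the map
\begin{equation}\label{eq:Phi}
\Phi(\xi,\eta,y,w,t)=\big(t^\beta\xi+y,\ -t^{\beta-1}(\beta\xi-\eta)-w\big).
\end{equation}
It takes orbits of \eqref{eq:sys} to forward orbits of \eqref{eq:newton}. The minus signs appear because $t$ runs backwards.

By an \emph{equilibrium} we mean a point
\begin{equation}\label{eq:equil}
e=(a,0,y_0,w_0,0),\qquad a\in X^*,\quad \nabla W(a)=0,\quad y_0\in Y^*,\quad w_0\in Y,
\end{equation}
where the coordinates are ordered as $(\xi,\eta,y,w,u)$. We denote by $\ind e$ the number of negative eigenvalues of the Hessian $D^2W(a)$.

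\begin{remark}\label{rem:cc}
The function $W$ is a sum of functions of the separate clusters, and $\nabla W(a)=0$ says that each $a_G$ is a central configuration of a suitable size. By homogeneity $D^2U_P(a)a=-(\alpha+1)\nabla U_P(a)$, hence
\begin{equation}\label{eq:radial}
D^2W(a)\,a=(\alpha+2)\beta(1-\beta)\,a=2(1-\beta)\,a .
\end{equation}
The same holds for each $a_G$. On the orthogonal complement of $a_G$ in $X_G$, the Hessian of $W$ is the Hessian of $U_G$ restricted to the sphere through $a_G$. Thus $\ind e$ is the index defined in the Introduction. Minimizing over the sizes of the clusters, we also see that $a$ is a local minimum of $W$ if and only if each $a_G/|a_G|$ is a local minimum of $U_G$ on the unit sphere.
\end{remark}

\subsection{Convergence in the regularized system}

The goal of this subsection is to prove that a collision orbit converges to a single equilibrium. We start from the following bounds, which are proved in Appendix~\ref{app:asympt}.

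\begin{lemma}\label{lem:asympt}
On a collision orbit with pattern $P$, the curve $\xi(\tau)$ stays in a compact subset of $X^*$ for large $\tau$, and $\eta(\tau)\to0$ as $\tau\to\infty$.
\end{lemma}

The next lemma is the length estimate of {\L}ojasiewicz, in a form which we will use twice. Along an orbit of \eqref{eq:sys} we put
\[
R=|\eta|+|\nabla W(\xi)|+|u| .
\]

\begin{lemma}\label{lem:length}
Suppose that $|W-W_0|^{1-\theta}\le C_0|\nabla W|$ on a set $\mathcal O\subset X^*$, where $0<\theta\le\frac12$. Consider an orbit of \eqref{eq:sys} with $\xi\in\mathcal O$ and $R\le1$ for $\tau\in[\tau_1,\tau_2]$. Assume that on this interval a $C^1$ function $E>0$ satisfies, for some $b>0$,
\begin{equation}\label{eq:E-hyp}
-E'\ge bR^2,\qquad bE\le|W(\xi)-W_0|+R^2 .
\end{equation}
Then $\int_{\tau_1}^{\tau_2}R\,d\tau\le C_1E(\tau_1)^\theta$, where $C_1$ depends only on $b$, $\theta$ and $C_0$.
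\end{lemma}

\begin{proof}
Since $R\le1$ and $2(1-\theta)\ge1$, we have
\[
(bE)^{1-\theta}\le|W(\xi)-W_0|^{1-\theta}+R^{2(1-\theta)}\le(C_0+1)R .
\]
Therefore $-(E^\theta)'=\theta E^{\theta-1}(-E')\ge\theta b^{2-\theta}(C_0+1)^{-1}R$, and it remains to integrate.
\end{proof}

\begin{proposition}\label{prop:conv}
Every collision orbit with pattern $P$, written in the variables \eqref{eq:scaling}, converges as $\tau\to\infty$ to an equilibrium \eqref{eq:equil}.
\end{proposition}

\begin{proof}
We already know that $y$, $w$ and $u$ converge, and that $\eta\to0$. Write
\begin{equation}\label{eq:eta}
\eta'=\gamma\eta+\nabla W(\xi)+g,\qquad |g|\le C|u| .
\end{equation}
Integrating over $[\tau,\tau+1]$ gives $\int_\tau^{\tau+1}\nabla W(\xi)\to0$. The oscillation of $\xi$ on this interval tends to zero, and $\xi$ stays in a compact subset of $X^*$. Hence $\nabla W(\xi(\tau))\to0$.

The function $E_0=W(\xi)-\frac12|\eta|^2$ is bounded, and
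\[
E_0'=-\gamma|\eta|^2-\langle g,\eta\rangle .
\]
The last term is integrable, so $E_0$ has a limit $W_0$. Thus the limit set of $\xi$ is a compact set on which $W=W_0$ and $\nabla W=0$. By Theorem~\ref{thm:loj}, the {\L}ojasiewicz inequality holds at $\xi(\tau)$ for all large $\tau$.

Following Haraux and Jendoubi \cite{HJ} and Wang and Yu \cite{WY}, we put
\[
E=E_0-W_0-\varepsilon\langle\nabla W(\xi),\eta\rangle+A|u|^2 .
\]
From \eqref{eq:eta},
\[
E'=-\gamma|\eta|^2-\varepsilon|\nabla W|^2-\varepsilon D^2W[\eta,\eta]-\varepsilon\gamma\langle\nabla W,\eta\rangle-\langle g,\eta+\varepsilon\nabla W\rangle+A(|u|^2)' .
\]
The Hessian is bounded on the orbit. By Young's inequality, for a small $\varepsilon>0$ the sum of the first five terms is at most
\[
-\tfrac\gamma2|\eta|^2-\tfrac\varepsilon2|\nabla W|^2+C|u|^2 .
\]
By \eqref{eq:udecay}, we can then choose $A$ so large that $E'\le-cR^2$. Since $E\to0$ and $u\ne0$, it follows that $E>0$. The second inequality in \eqref{eq:E-hyp} is clear from the definition of $E$, and $R\to0$. Lemma~\ref{lem:length} now gives $\int^\infty|\xi'|\,d\tau<\infty$, so $\xi$ converges. Its limit is a critical point of $W$ in $X^*$.
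\end{proof}

\section{Center-stable manifolds of the equilibria}\label{sec:cs}

In this section we fix an equilibrium $e=(a,0,y_0,w_0,0)$ and an integer $k\geq1$. We put $j=\ind e$.

\subsection{Linearization}

Let $E^{cs}$ and $E^u$ be the center-stable and the unstable subspace of the linearization of \eqref{eq:sys} at $e$.

\begin{lemma}\label{lem:lin}
\begin{enumerate}[(i)]
\item We have $\dim E^u=N+j$. The space $E^{cs}$ contains all vectors whose $\xi$- and $\eta$-components vanish.
\item The vector $\nu^u=(a,a,0,0,0)$ belongs to $E^u$. The vector $\nu^s=(a,-2(1-\beta)a,0,0,0)$ belongs to $E^{cs}$.
\item If $j=0$, then $E^{cs}=\{\eta=\Lambda\xi\}$, where $\Lambda:X\to X$ is symmetric and negative semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq:sys}, the equations for $\eta$, $y$ and $w$ contain $u$ only in terms of degree at least three. So the linearization is block diagonal. It vanishes on the variables $(y,w)$ and has negative eigenvalues on the variables $u$. The remaining block is
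\[
(\xi,\eta)\mapsto(\eta,\ \gamma\eta+D^2W(a)\xi).
\]
Diagonalize $D^2W(a)$. An eigenvector $\zeta$ with eigenvalue $\kappa$ gives an invariant plane, on which the eigenvalues are the roots of
\[
\lambda^2-\gamma\lambda-\kappa=0 ,
\]
with eigenvectors $(\zeta,\lambda\zeta)$. If $\kappa\geq0$, one root is positive and the other is $\frac12\big(\gamma-\sqrt{\gamma^2+4\kappa}\big)\le0$. If $\kappa<0$, the roots have positive sum and positive product, so both have positive real part. This proves (i) and (iii).

By \eqref{eq:radial}, the vector $a$ is an eigenvector with $\kappa=2(1-\beta)$. The corresponding roots are $1$ and $-2(1-\beta)$, which proves (ii).
\end{proof}

The vectors $\nu^u$ and $\nu^s$ correspond to a change of the collision time and to a change of the energy. This explains their roles in the next subsection.

\subsection{Projection to the phase space}

Let $\cM$ be a $C^k$ center-stable manifold of $e$ in an open neighborhood $B$ of $e$, as in Theorem~\ref{thm:cs}. We put
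\[
\cM^+=\cM\cap\{u\in\Gamma\}.
\]
We take $B$ so small that $\Phi$ maps $B\cap\{u\in\Gamma\}$ into $\Omega$.

\begin{lemma}\label{lem:proj}
If $B$ is small enough, then the following hold.
\begin{enumerate}[(i)]
\item The set $\cM^+$ is a $C^k$ manifold, and $\Phi:\cM^+\to\Omega$ is an immersion of codimension $N+j-1$.
\item The function $H\circ\Phi$ is a submersion on $\cM^+$. It takes every real value on every neighborhood of $e$ intersected with $\cM^+$.
\item Suppose that $d\in\{2,3\}$ and $\ell:=-y_0\wedge w_0\ne0$. Then $(H,L)\circ\Phi$ is a submersion on $\cM^+$. For each $h\in\R$ it takes the value $(h,\ell)$ on every neighborhood of $e$ intersected with $\cM^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:lin}(i), we have $\dim\cM=D+2-N-j$, and $u:\cM\to\R^2$ is a submersion near $e$. Hence $\cM^+$ is a $C^k$ manifold of dimension $D+1-N-j$.

For fixed $t$, the map \eqref{eq:Phi} is a linear isomorphism in $(\xi,\eta,y,w)$. Therefore, on the manifold $\{u\in\Gamma\}$, the kernel of $d\Phi$ is a line. Differentiating \eqref{eq:Phi}, we find that it is spanned by
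\[
Z=\big(-\beta\xi,\ -\beta\xi+(1-\beta)\eta,\ 0,\ 0,\ ((1-\beta)u_1,\gamma u_2)\big).
\]
This formula defines a continuous vector field on all of $B$, and $Z(e)=-\beta\nu^u\notin E^{cs}=T_e\cM$. So $Z$ is nowhere tangent to $\cM$ if $B$ is small. This proves (i).

(ii) On $\{u\in\Gamma\}$ we have $H\circ\Phi=F/u_1^2$, where
\[
F=\tfrac12|\beta\xi-\eta|^2-U_P(\xi)+u_1^2\Big(\tfrac12|w|^2-V(u_1u_2\xi,y)\Big)
\]
is analytic on $B$. Since $\nabla U_P(a)=-\beta(1-\beta)a$, Euler's identity gives $\alpha U_P(a)=\beta(1-\beta)|a|^2$. This means that $U_P(a)=\frac12\beta^2|a|^2$, so $F(e)=0$. Moreover,
\[
dF(e)\nu^s=\beta\big(\beta+2(1-\beta)\big)|a|^2+\beta(1-\beta)|a|^2=\beta(3-2\beta)|a|^2\ne0 .
\]
The vector $\nu^s$ is tangent to $\cM$ and has no $u$-component. Hence $(u,F):\cM\to\R^3$ is a submersion near $e$. In particular, $F$ is a submersion on each fiber $\cM\cap\{u=\mathrm{const}\}$, and so $H\circ\Phi$ is a submersion on $\cM^+$.

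A submersion is an open map. Given $h$, the point $(t^{1-\beta},t^\gamma,ht^{2-2\beta})$ tends to $0=(u,F)(e)$ as $t\to0$. So, for small $t$, it is the image of a point of $\cM$ as close to $e$ as we wish. That point lies in $\cM^+$ and has energy $h$.

(iii) The mixed terms in the angular momentum vanish by the definition of $X$ and $Y$. Hence on $\{u\in\Gamma\}$ we have
\[
L\circ\Phi=J:=u_2\,\xi\wedge\eta-y\wedge w .
\]
The function $J$ is analytic on $B$, and $J(e)=\ell$.

We claim that $(y,w)\mapsto y\wedge w$ is a submersion on $Y\times Y$ at $(y_0,w_0)$. For $d=2$ this follows from $y_0\neq0$. Let $d=3$, and suppose that $b\in\R^3\setminus\{0\}$ is orthogonal to the image of the differential. The configurations $(b\times y_{0,i})_i$ and $(b\times w_{0,i})_i$ belong to $Y$ and are orthogonal to $Y$, so they vanish. Then all the vectors $y_{0,i}$, $w_{0,i}$ are parallel to $b$, and $y_0\wedge w_0=0$. This contradicts our assumption.

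At $e$, the differentials of $u$ and $F$ vanish in the directions $(y,w)$, and these directions belong to $E^{cs}$. Together with the proof of (ii), this shows that $(u,F,J)$ is a submersion on $\cM$ near $e$. We conclude as in (ii).
\end{proof}

\subsection{Orbits near a local minimum}

In general an orbit which starts on $\cM$ may leave $B$. We now show that this cannot happen near a local minimum of $W$. For first-order analytic gradient systems, the stability of local minima is a theorem of Absil and Kurdyka \cite{AK}. We reduce our problem to a perturbed version of their argument.

\begin{proposition}\label{prop:min}
Assume that $a$ is a local minimum of $W$. Then there is an open neighborhood $B'\subset B$ of $e$ such that every orbit of \eqref{eq:sys} which starts in $\cM^+\cap B'$ stays in $B$ and converges to an equilibrium. The $\xi$-component of this equilibrium is again a local minimum of $W$.
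\end{proposition}

\begin{proof}
We have $j=0$. By Lemma~\ref{lem:lin}(iii), near $e$ the manifold $\cM$ is the graph
\[
\eta=f(\xi,y,w,u)
\]
of a $C^1$ map $f$ with $D_\xi f(e)=\Lambda\le0$. Let $\mathcal Q$ be a small closed ball around $(a,y_0,w_0,0)$ over which this description is valid and the graph lies in $B$. We take $\mathcal Q$ so small that, on the graph over it,
\begin{itemize}
\item $R\le1$, $W(\xi)\geq W(a)$, and the {\L}ojasiewicz inequality holds with $W_0=W(a)$;
\item the operator $S=\gamma\,\mathrm{Id}-D_\xi f$ satisfies $\langle S\zeta,\zeta\rangle\ge\frac\gamma2|\zeta|^2$ for all $\zeta\in X$.
\end{itemize}

Consider an orbit on $\cM^+$, for as long as its projection stays in $\mathcal Q$. The derivatives $y'$, $w'$, $u'$ are $O(|u|)$. Differentiating $\eta=f(\xi,y,w,u)$ we get $\eta'=(D_\xi f)\eta+O(|u|)$. Comparing this with the second equation of \eqref{eq:sys}, we obtain
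\begin{equation}\label{eq:firstorder}
\nabla W(\xi)=-S\eta+O(|u|).
\end{equation}
The constants here and below do not depend on the orbit. From \eqref{eq:firstorder} we infer that $R\le C(|\eta|+|u|)$, and that
\[
W(\xi)'=\langle\nabla W(\xi),\eta\rangle\le-\tfrac\gamma4|\eta|^2+C|u|^2 .
\]
Put $E=W(\xi)-W(a)+A|u|^2$. This function is positive, because $a$ is a local minimum and $u\neq0$. By \eqref{eq:udecay}, for large $A$ it satisfies \eqref{eq:E-hyp}.

The speed of the projection $(\xi,y,w,u)$ is at most $CR$. Hence, by Lemma~\ref{lem:length}, the length of the projection is at most $CE(\tau_1)^\theta$, where $\tau_1$ is the initial time. Choose $B'$ so small that, for every initial point in $B'$, this bound is less than a quarter of the radius of $\mathcal Q$, and so is the initial distance to the center of $\mathcal Q$. Then the projection never reaches the boundary of $\mathcal Q$. So the orbit exists for all $\tau\ge\tau_1$ and converges.

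Since $\int^\infty R\,d\tau<\infty$, at the limit we have $\eta=0$, $u=0$ and $\nabla W(\xi)=0$. Thus the limit is an equilibrium. Let $a'$ be its $\xi$-component. The {\L}ojasiewicz inequality gives $W(a')=W(a)$. The limit lies over the interior of $\mathcal Q$, where $W\geq W(a)$. Hence $a'$ is a local minimum.
\end{proof}

\section{Dimension of the collision set}\label{sec:dim}

Let $\varphi_s$ be the local flow of \eqref{eq:newton} on $\Omega$. It preserves each of the manifolds $\cN$ from Theorem~\ref{thm:main}. We call an equilibrium \eqref{eq:equil} \emph{admissible} if we are in case (a) or (b), or if we are in case (c) and $-y_0\wedge w_0=\ell$.

For an admissible equilibrium $e$, let $B_e$ and $\cM_e^+$ be as in Lemma~\ref{lem:proj}, and put
\[
\Sigma_e=\cM_e^+\cap\Phi^{-1}(\cN).
\]
The three parts of Lemma~\ref{lem:proj} correspond to the cases (a), (b), (c). In each case they show that $\Sigma_e$ is a $C^k$ manifold, that $e$ belongs to its closure, and that
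\begin{equation}\label{eq:imm}
\Phi:\Sigma_e\to\cN\quad\text{is an immersion of codimension } N+\ind e-1 .
\end{equation}
In case (c) we use here that $(H,L)$ is a submersion at every point of $\Phi(\cM_e^+)$, which follows from Lemma~\ref{lem:proj}(iii).

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(i) Let $\mathcal E_j$ be the set of admissible equilibria of index at least $j$. By Lindel\"of's theorem, it is covered by countably many of the open sets $B_e$ with $e\in\mathcal E_j$. Call these equilibria $e_1,e_2,\dots$

Let $z\in\mathcal C_P\cap\cN$ lead to a collision of index at least $j$ at time $T$. By Proposition~\ref{prop:conv}, the corresponding orbit of \eqref{eq:sys} converges to an equilibrium. In case (c) the function $J$ equals $\ell$ along the orbit, so this equilibrium is admissible. Hence it belongs to $\mathcal E_j$, and therefore to some $B_{e_i}$. The orbit stays in $B_{e_i}$ for all large $\tau$. By Theorem~\ref{thm:cs} it lies in $\cM_{e_i}^+$ for these $\tau$. Thus $\varphi_s(z)\in\Phi(\Sigma_{e_i})$ for all $s<T$ close to $T$, and we may take $s$ rational. We conclude that
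\begin{equation}\label{eq:union}
z\in\bigcup_{i}\ \bigcup_{s\in\mathbb Q,\ s>0}\varphi_s^{-1}\big(\Phi(\Sigma_{e_i})\big).
\end{equation}
The image of an immersion is a countable union of embedded submanifolds, and $\varphi_s$ is a diffeomorphism between open subsets of $\cN$. Now (i) follows from \eqref{eq:imm}.

(ii) Let $\mathcal E_{\min}$ be the set of admissible equilibria for which $a$ is a local minimum of $W$. Their index is zero. Cover $\mathcal E_{\min}$ by countably many of the neighborhoods $B'_{e_i}$, $e_i\in\mathcal E_{\min}$, from Proposition~\ref{prop:min}. The argument above shows that every point of $\cN$ which leads to a locally minimal collision with pattern $P$ belongs to
\begin{equation}\label{eq:union2}
\bigcup_{i}\ \bigcup_{s\in\mathbb Q,\ s>0}\varphi_s^{-1}\big(\Phi(\Sigma_{e_i}\cap B'_{e_i})\big).
\end{equation}
Conversely, take a point of $\Sigma_{e_i}\cap B'_{e_i}$. By Proposition~\ref{prop:min} its orbit converges to an equilibrium whose $\xi$-component is a local minimum of $W$. Along the orbit $x=t^\beta\xi\to0$, and $y$ tends to a point of $Y^*$. By Remark~\ref{rem:cc}, the corresponding solution of \eqref{eq:newton} ends in a locally minimal collision with pattern $P$. Hence the set in (ii) is equal to \eqref{eq:union2}. By \eqref{eq:imm}, it is a countable union of $C^k$ submanifolds of codimension $N-1$.

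It remains to show that this set is not empty. Since $e$ lies in the closure of $\Sigma_e$, it is enough to find one point of $\mathcal E_{\min}$. The function $W$ tends to $+\infty$ at the boundary of $X^*$ and at infinity, so it has a global minimum $a$. In cases (a) and (b) we take any $y_0\in Y^*$ and any $w_0\in Y$.

In case (c), view the plane as a subspace of $\R^3$ if $d=2$, with $\ell$ normal to it. Choose $y_0\in Y^*$ with all clusters on one line perpendicular to $\ell$. Then $y_0\neq0$, because $p\geq2$. Put
\[
w_{0,i}=-\frac{\ell\times y_{0,i}}{|y_0|^{2}} .
\]
Then $w_0\in Y$ and $-y_0\wedge w_0=\ell$, so the equilibrium is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply part (i) of Theorem~\ref{thm:index} with $j=0$, and part (ii). A non-empty $C^1$ submanifold of dimension $m$ has positive and $\sigma$-finite $m$-dimensional Hausdorff measure, and it has measure zero in all higher dimensions. This gives the last assertions.
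\end{proof}

\begin{remark}
Let $d\in\{2,3\}$, and consider any collision orbit with angular momentum $\ell\neq0$. At its limiting equilibrium we have $-y_0\wedge w_0=\ell$, and in particular $p\geq2$. By Lemma~\ref{lem:proj}(iii), the map $(H,L)$ is a submersion at the late points of the orbit. By invariance it is a submersion along the whole orbit. So the orbit lies in $\Omega_{h,\ell}$, as we announced in the Introduction.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) There are finitely many patterns. A single binary collision has $p=n-1$. All other patterns have $p\le n-2$, and the value $p=n-2$ occurs when $n\geq3$.

(ii) The collision set lies in a countable union of $C^1$ manifolds $\mathcal Z_i$ of dimension at most $D-d+1$. The bad translations lie in the images of the maps $\mathcal Z_i\times\R^m\ni(z,s)\mapsto z-\psi(s)$. These are $C^1$ maps from manifolds of dimension less than $D$, so their images have measure zero.

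(iii) Let $\mathcal Z$ be the set of initial conditions which lead to a collision in the future or in the past. By reversibility, it lies in a countable union of $C^1$ manifolds of dimension at most $D-2$. Let $z_1,z_2\notin\mathcal Z$ belong to an open ball contained in $\Omega$. If the segment $[z_i,z]$ meets $\mathcal Z$, then $z$ lies in the cone over $\mathcal Z$ with vertex $z_i$. Both cones have measure zero. So $z_1$ and $z_2$ are joined in $\Omega\setminus\mathcal Z$ by two segments. The set $\Omega$ is connected and $\Omega\setminus\mathcal Z$ is dense in it. Hence any two points of $\Omega\setminus\mathcal Z$ can be joined by using a finite chain of balls.
\end{proof}

\begin{remark}
The range of exponents cannot be enlarged. Along solutions we have $\frac{d^2}{ds^2}\frac12|q|^2=2H+(2-\alpha)U$. If $\alpha\geq2$ and $n=2$, it follows that every solution with negative energy collides. Thus the codimension of the collision set is $d-1$ for all $\alpha<2$ and drops to zero at $\alpha=2$. In the proof this corresponds to the vanishing of $\gamma$.
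\end{remark}

\appendix

\section{Asymptotic bounds for a colliding cluster}\label{app:asympt}

The goal of this appendix is to prove Lemma~\ref{lem:asympt}. For $\alpha=1$ these bounds are classical, see \cite{Wintner,Sperling} and the appendices of \cite{GSZ}. For other exponents see \cite{DQ}. We give a short proof of the statements that we need.

Fix a cluster $G$ with $\#G\geq2$, and put $z=x_G$ and $r=|z|$. By \eqref{eq:xy}, on some interval $(0,t_0]$ we have
\begin{equation}\label{eq:z}
\ddot z=\nabla U_G(z)+f(t),
\end{equation}
where $f$ is bounded, $r>0$, and $r\to0$ as $t\to0$. Let $K=\frac12|\dot z|^2$ and $h=K-U_G(z)$. Then
\begin{equation}\label{eq:LJ}
\frac{d}{dt}(r\dot r)=(2-\alpha)K+\alpha h+\langle f,z\rangle=(2-\alpha)U_G(z)+2h+\langle f,z\rangle .
\end{equation}

\begin{lemma}\label{lem:energy}
The function $h$ is bounded on $(0,t_0]$.
\end{lemma}

\begin{proof}
Let $\mathcal K(t)=\int_t^{t_0}K$. From $\dot h=\langle f,\dot z\rangle$ and the Schwarz inequality we get
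\[
|h(t)|\le C\big(1+\mathcal K(t)^{1/2}\big).
\]
The function $\mathcal K$ is non-increasing. Hence, integrating the first identity in \eqref{eq:LJ} over $[t,t_0]$, we obtain
\[
(2-\alpha)\mathcal K(t)\le C\big(1+\mathcal K(t)^{1/2}\big)-r(t)\dot r(t).
\]
Since $r>0$ and $r\to0$, there are arbitrarily small $t$ with $\dot r(t)>0$. At such times $\mathcal K$ is bounded by a fixed constant. So $\mathcal K$ is bounded, and then so is $h$.
\end{proof}

Let
\[
s=z/r,\qquad v=r^{\alpha/2}\dot r,\qquad \omega=r^{1/\beta}|\dot s|,
\]
and recall that $1/\beta=1+\alpha/2$. The definition of $h$ reads
\begin{equation}\label{eq:energy}
\tfrac12(v^2+\omega^2)=U_G(s)+r^\alpha h .
\end{equation}

\begin{lemma}\label{lem:rate}
There is $A>0$ such that, as $t\to0$,
\[
t^{-\beta}r\to A,\qquad t^{1-\beta}\dot r\to\beta A .
\]
Moreover, $\int^\infty\omega^2\,d\tau<\infty$ and $\int^\infty|s'|^2\,d\tau<\infty$.
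\end{lemma}

\begin{proof}
We have $U_G(z)\geq cr^{-\alpha}$. By \eqref{eq:LJ} and Lemma~\ref{lem:energy}, after decreasing $t_0$,
\[
\frac{d}{dt}(r\dot r)\ge cr^{-\alpha}\qquad\text{on }(0,t_0].
\]
So $r\dot r$ is increasing. It is positive, since otherwise $r$ would be decreasing near $t=0$, where it tends to zero. Multiplying the last inequality by $r\dot r$ and integrating from $0$, we get $(r\dot r)^2\ge cr^{2-\alpha}$. This means that $v\geq v_1$ for some constant $v_1>0$.

From \eqref{eq:z} we have $\ddot r=r|\dot s|^2-\alpha r^{-1-\alpha}U_G(s)+\langle f,s\rangle$. Using \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:vdot}
\dot v=\Big(1-\frac\alpha2\Big)r^{-1/\beta}\omega^2+\rho,\qquad
\rho=\alpha r^{\alpha/2-1}h+r^{\alpha/2}\langle f,s\rangle .
\end{equation}
The term $\rho$ is integrable on $(0,t_0]$, because
\[
|\rho|\le Cr^{\alpha/2-1}\le Cv_1^{-1}r^{\alpha-1}\dot r .
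\]
Integrate \eqref{eq:vdot} over $[t,t_0]$ and use $v(t)\geq v_1$. We see that $\int_0^{t_0}r^{-1/\beta}\omega^2\,dt<\infty$, and that $v$ has a limit $v_0\geq v_1$ as $t\to0$.

Since $\frac{d}{dt}r^{1/\beta}=v/\beta$, we get $r^{1/\beta}/t\to v_0/\beta$. The two limits in the lemma follow, with $A=(v_0/\beta)^\beta$. Finally, $|d\tau|=dt/t$ and $|s'|=t\,r^{-1/\beta}\omega$. So both integrals are finite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:asympt}]
Let $\tau$ be large. By Lemma~\ref{lem:rate}, the interval $[\tau,\tau+1]$ contains a point where $\omega\le1$. At this point \eqref{eq:energy} gives $U_G(s)\le C$, with $C$ independent of $\tau$. The set $\{|s|=1,\ U_G(s)\le C\}$ is a compact subset of $X_G^*$. By the Schwarz inequality, the oscillation of $s$ on $[\tau,\tau+1]$ is at most $\big(\int_\tau^{\tau+1}|s'|^2\big)^{1/2}$, which tends to zero. Hence $s$ stays in a compact subset of $X_G^*$ for large $\tau$. The same is then true of $\xi_G=t^{-\beta}r\,s$.

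It now follows from \eqref{eq:energy} that $\omega$ is bounded, and so is $s'$. We have
\begin{equation}\label{eq:etaG}
\eta_G=\big(\beta t^{-\beta}r-t^{1-\beta}\dot r\big)s+t^{-\beta}r\,s' .
\end{equation}
By Lemma~\ref{lem:rate}, the first term tends to zero, and the second is bounded and square integrable. This holds for every cluster. So $\eta$ is bounded, and by \eqref{eq:sys} the derivative $\eta'$ is bounded too.

Suppose that $|\eta_G(\tau_i)|\geq\varepsilon>0$ for a sequence $\tau_i\to\infty$. Then $|\eta_G|\geq\varepsilon/2$ on intervals of a fixed length around the points $\tau_i$. For large $i$, the second term in \eqref{eq:etaG} has norm at least $\varepsilon/4$ on these intervals. This contradicts its square integrability. Therefore $\eta\to0$.
\end{proof}

\section{Two classical theorems}\label{app:classical}

The first theorem is the gradient inequality of {\L}ojasiewicz \cite{Loj}. The version for a compact set follows from the version for a point by taking a finite cover.

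\begin{theorem}\label{thm:loj}
Let $W$ be real analytic on an open subset of a Euclidean space. Let $\mathcal A$ be a compact subset on which $W=W_0$ and $\nabla W=0$. Then there are $\theta\in(0,\frac12]$ and $C_0>0$ such that
\[
|W-W_0|^{1-\theta}\le C_0|\nabla W|
\]
in a neighborhood of $\mathcal A$.
\end{theorem}

The second is the center-stable manifold theorem, see \cite{Kelley} and \cite[Theorem III.7]{Shub}.

\begin{theorem}\label{thm:cs}
Let $e$ be a zero of a smooth vector field on a Euclidean space, and let $1\le k<\infty$. Let $E^{cs}$ be the sum of the generalized eigenspaces of the linearization at $e$ for the eigenvalues with non-positive real part. Then there are an open neighborhood $B$ of $e$ and a $C^k$ submanifold $\cM\subset B$ such that
\begin{enumerate}[(i)]
\item $e\in\cM$ and $T_e\cM=E^{cs}$;
\item the vector field is tangent to $\cM$;
\item every forward orbit which stays in $B$ is contained in $\cM$.
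\end{enumerate}
\end{theorem}

These properties are preserved when $B$ is replaced by a smaller open neighborhood of $e$ and $\cM$ by its intersection with that neighborhood.

\end{document}
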